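\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\Si}{{\cal S}}
\newcommand{\Fi}{{\cal F}}
\newcommand{\Xc}{{\cal X}}
\newcommand{\Yc}{{\cal Y}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ov}{\overline}
\newcommand{\quand}{\quad\mbox{and}\quad}

\begin{document}

\title{A short proof of the recurrence criterion\\
for the Stigler-Luckock model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The Stigler-Luckock model describes an order book that receives buy and sell
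orders at independent random prices. Luckock found a differential equation for
the equilibrium laws of the best bid and ask. In 2016, Swart proved that in the
presence of market orders, the model is positive recurrent precisely when the
solution of this equation has positive boundary values, and that it then
converges to equilibrium. His proof builds a nonlinear Lyapunov function out of
weight functions that solve an inverse problem for the generator. We give a
short, self-contained proof of the full theorem that needs no weight functions,
Lyapunov function, fluid limits, or theory of Harris chains. Up to a stopping
time, Luckock's equation holds as an inequality. By a sign argument, this
reduces the problem to an estimate for the difference between the numbers of
sell and buy orders, which is essentially a simple random walk.
\end{abstract}

{\setlength{\parskip}{-2pt}\tableofcontents}

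\section{Introduction and results}

\subsection{Definition of the model}\label{S:model}

This note concerns the order book model of Stigler \cite{Sti64} and Luckock
\cite{Luc03}, in the version with market orders studied by Swart \cite{Swa18}.
Traders arrive one at a time, each wishing to buy or sell one item. A trader
takes the best offer in the book if its price is acceptable, and otherwise
leaves a limit order in the book. Some traders place market orders: they accept
any price, but leave nothing behind if they find no offer.

Let $I=(I_-,I_+)\subset\R$ be a nonempty open interval of prices, with closure
$\ov I\subset[-\infty,\infty]$. The parameters of the model are a \emph{demand
function} $\la_-$ and a \emph{supply function} $\la_+$, both from $\ov I$ to
$[0,\infty)$. Throughout, we make the following two assumptions, whose labels
are those of \cite{Swa18}.
\begin{itemize}
\item[(A3)] Both functions are continuous, with $\la_-$ nonincreasing and
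  $\la_+$ nondecreasing.
\item[(A6)] $p:=\la_+(I_-)\wedge\la_-(I_+)>0$.
\end{itemize}
In particular, $\la_\pm\geq p$ on $\ov I$. Multiplying $\la_\pm$ by a common
constant only changes the speed of the continuous-time process. Our subject is
the embedded chain, so we normalize $\la_-(I_-)+\la_+(I_+)=1$. Then
$p\leq1/2$.

The traders are i.i.d.\ pairs $(U_k,\sig_k)_{k\geq1}$ in $\ov I\times\{-,+\}$,
where $-$ stands for a buyer and $+$ for a seller, with law given by
\begin{equation}\label{arrive}
\P[\sig_k=-,\ U_k\geq x]=\la_-(x)\quand\P[\sig_k=+,\ U_k\leq x]=\la_+(x)
\qquad(x\in\ov I).
\end{equation}
The only atoms of this law are the \emph{buy market order} $(I_+,-)$ and the
\emph{sell market order} $(I_-,+)$, with masses $\la_-(I_+)$ and $\la_+(I_-)$.

A state of the book is a signed measure $\Xc=\Xc^+-\Xc^-$ on $I$. Here $\Xc^-$
(the buy orders) and $\Xc^+$ (the sell orders) are finite sums of delta
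measures, and every buy order lies strictly to the left of every sell order.
We write $\Si$ for the space of such states, with its usual Borel structure;
it is called $\Si^{\rm fin}_{\rm ord}$ in \cite{Swa18}. The total variation
norm $\|\Xc\|$ is the number of orders in the book. Let $M_-(\Xc)$ be the price
of the highest buy order, or $I_-$ if there is none, and let $M_+(\Xc)$ be the
price of the lowest sell order, or $I_+$ if there is none. The
\emph{Stigler-Luckock model} is the Markov chain on $\Si$ defined by
\begin{equation}\label{rules}
X_k:=\begin{cases}
X_{k-1}-\de_{U_k\wedge M_+(X_{k-1})}&\mbox{if }\sig_k=-,\\[3pt]
X_{k-1}+\de_{U_k\vee M_-(X_{k-1})}&\mbox{if }\sig_k=+,
\end{cases}
\end{equation}
where $\de_{I_\pm}:=0$ and $X_0$ is independent of the traders. A market order
that finds no offer leaves the book unchanged, and we call it \emph{lost}.

\subsection{Luckock's differential equation}

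By a \emph{pair} we mean a pair $f=(f_-,f_+)$ of continuous real functions of
bounded variation on $\ov I$. A pair solves \emph{Luckock's equation} if
\begin{equation}\label{Luckock}
f_-\,\di\la_++\la_-\,\di f_+=0,\qquad
f_+\,\di\la_-+\la_+\,\di f_-=0,\qquad
f_-(I_+)=1=f_+(I_-),
\end{equation}
where the first two equalities are between Lebesgue-Stieltjes measures. In
\cite{Luc03}, this equation is derived for the equilibrium probabilities
$f_-(x)=\P[M_-\leq x]$ and $f_+(x)=\P[M_+\geq x]$, on the assumption that an
equilibrium exists. The next statement is part of \cite[Prop.~2]{Swa18}. We
include its short proof.

\begin{proposition}[Existence and uniqueness]\label{P:Luck}
Under (A3) and (A6), exactly one pair solves Luckock's equation.
\end{proposition}

From now on, $f$ denotes this solution. It may take negative values.

\subsection{Positive recurrence}

For the chain started in the empty book $X_0=0$, put
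$\tau:=\inf\{k>0:X_k=0\}$. The model is called \emph{positive recurrent} if
$\E[\tau]<\infty$. Our aim is a new proof of the main result of \cite{Swa18},
which is Theorem~3 there.

\begin{theorem}[Swart's criterion]\label{T:posrec}
Under (A3) and (A6), the model is positive recurrent if and only if
$f_-(I_-)\wedge f_+(I_+)>0$. In that case it has an invariant law $\nu$ on
$\Si$, and for every initial law on $\Si$,
\begin{equation}\label{tonu}
\big\|\P[X_k\in\,\cdot\,]-\nu\big\|\underset{k\to\infty}{\longrightarrow}0.
\end{equation}
\end{theorem}

The proof also gives an explicit bound in the positive recurrent case:
\begin{equation}\label{bound}
\E[\tau]\leq Np^{-N},\quad\mbox{where}\quad N:=\lceil2/\eps\rceil,\quad
\eps:=\big(\la_+(I_-)f_-(I_-)\big)\wedge\big(\la_-(I_+)f_+(I_+)\big).
\end{equation}

\subsection{Discussion}

We know of two earlier approaches. Kelly and Yudovina \cite{KY18} prove a
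version of the theorem when the prices have densities bounded away from zero
and infinity. They compare the book with models that have finitely many prices,
and study these through fluid limits.

For the full statement, the only proof we know is that of \cite{Swa18}. It
first solves an inverse problem: find price-dependent weights such that the
total weight of the book has a prescribed drift, up to a constant. This
constant is then expressed in terms of $f$, and explicit formulas for the
weights are used to determine their signs and to bound their sums from below
\cite[Sections~2.2--2.4]{Swa18}. Two weighted sums are combined into a
nonlinear Lyapunov function, whose drift is estimated by a Taylor expansion.
The theory of Harris chains \cite{MT09} then gives recurrence and convergence.
Necessity of the condition comes from a separate analysis of the stationary
process. None of these steps is needed below.

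Several of our ingredients are known. Counting the orders that enter and leave
a set of prices is Luckock's idea \cite{Luc03}. Yudovina \cite{Yud12} applied
it without stationarity, to subsequential limits of time averages in models
with finitely many prices. The substitutions in Lemma~\ref{L:ident} are the
ones by which Luckock's equation is integrated in
\cite[Sections~2.2 and~2.3]{Swa18}. Lemma~\ref{L:contr} is a form of a coupling
lemma from \cite{Yud12,KY18}; see \cite{MBM17} for the same property in other
matching models. The construction of an invariant law from one excursion is
classical. What we believe to be new is the reduction of positive recurrence to
the two estimates described next.

\subsection{Methods}\label{S:methods}

Start from the empty book. Let $D(\Xc):=\Xc(I)$ be the number of sell orders
minus the number of buy orders, put $D_k:=D(X_k)$, and let $L_k$ be the number
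of sell market orders lost in the first $k$ steps. For $T=\tau\wedge n$, we
estimate the quantity
\[
\E\big[L_T+(D_T\vee0)\big]
\]
from both sides.

It is at least $\la_+(I_-)f_-(I_-)\,\E[T]$. The reason is that no more orders
can leave the book than have entered it. This turns Luckock's equation into an
inequality for occupation times, which can be compared with the equation
itself.

The upper bound does not involve prices. By symmetry, we may assume that buyers
are at least as frequent as sellers. Then $L+D$ has nonpositive drift while $D$
is above a level $m\geq0$. Below that level, a sell order can be lost only if
the whole book holds fewer than $m$ orders, and the expected number of such
times before $\tau$ is finite. What remains is the time spent exactly at
level~$m$. For a suitable $m$, this is a small fraction of $\E[T]$, by the
pigeonhole principle. The two estimates together bound $\E[T]$ uniformly
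in~$n$.

\subsection{Outline}

Section~\ref{S:difeq} contains the proof of Proposition~\ref{P:Luck} and the
comparison argument. In Section~\ref{S:Markov}, we derive the balance equations
(Subsection~\ref{S:balance}), the criterion for positive recurrence
(Subsection~\ref{S:posrec}), and convergence to equilibrium
(Subsection~\ref{S:ergod}).

\section{Analysis of the differential equation}\label{S:difeq}

\subsection{Luckock's equation}

With a pair $g$ we associate two atomless signed measures and a function,
\begin{equation}\label{ABK}
A_g:=g_-\,\di\la_++\la_-\,\di g_+,\qquad
B_g:=-g_+\,\di\la_--\la_+\,\di g_-,\qquad
K_g:=\la_+g_-+\la_-g_+.
\end{equation}
They are linear in $g$, and the first two equations in (\ref{Luckock}) read
$A_f=B_f=0$.

\begin{lemma}[Two identities]\label{L:ident}
Every pair $g$ satisfies
\begin{equation}\label{ident}
{\rm(i)}\ \ \di K_g=A_g-B_g,\qquad
{\rm(ii)}\ \ \la_-^2\la_+\,\di\Big(\frac{g_-}{\la_-}\Big)
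=-\la_-B_g-K_g\,\di\la_-.
\end{equation}
\end{lemma}

\begin{proof}
All functions involved are continuous and of bounded variation, so the usual
product and quotient rules apply. The product rule gives (i), and both sides of
(ii) equal $\la_-\la_+\,\di g_--\la_+g_-\,\di\la_-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Luck}]
By (\ref{ident}), we have $A_g=B_g=0$ if and only if $K_g$ is a constant
$\kappa$ and $\di(g_-/\la_-)=-\kappa\,\di\la_-/(\la_-^2\la_+)$. Hence, for each
$a\in\R$, there is exactly one such pair with $g_+(I_-)=1$ and $g_-(I_-)=a$. It
is given by $\kappa=\la_-(I_-)+a\la_+(I_-)$ and
\[
\frac{g_-(x)}{\la_-(x)}
=\frac{a}{\la_-(I_-)}+\kappa\int_{I_-}^x\frac{-\di\la_-}{\la_-^2\la_+},
\qquad g_+=\frac{\kappa-\la_+g_-}{\la_-}.
\]
The integral is nonnegative, so $g_-(I_+)$ is an affine function of $a$ with
positive slope. It therefore equals $1$ for exactly one $a$.
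\end{proof}

\subsection{A comparison principle}

\begin{lemma}[Comparison]\label{L:comp}
Let $g$ be a pair with $g_-(I_+)=g_+(I_-)=t$ and $B_g\geq0$. Let $c\geq0$ be
such that $(A_g-B_g)\big((I_-,x]\big)\leq c$ for all $x\in I$. Then
\[
\la_+(I_-)f_-(I_-)\,t\leq\la_+(I_-)g_-(I_-)+c.
\]
\end{lemma}

\begin{proof}
The pair $h:=g-tf$ satisfies $A_h=A_g$, $B_h=B_g$, and $h_-(I_+)=h_+(I_-)=0$.
Suppose that the claim fails, i.e., $\la_+(I_-)h_-(I_-)+c<0$. Then
$h_-(I_-)<0$, and by (\ref{ident})~(i),
\[
K_h(x)=\la_+(I_-)h_-(I_-)+(A_g-B_g)\big((I_-,x]\big)<0\qquad(x\in I).
\]
Since $B_h\geq0$ and $\di\la_-\leq0$, formula (\ref{ident})~(ii) shows that
$h_-/\la_-$ is nonincreasing. But this function is negative at $I_-$ and zero
at $I_+$, a contradiction.
\end{proof}

\section{Analysis of the Markov chain}\label{S:Markov}

In this section, $(X_k)_{k\geq0}$ always starts in $X_0=0$, and $\Fi_k$ is the
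$\sig$-field generated by the first $k$ traders. Recall $D$, $D_k$, and $L_k$
from Subsection~\ref{S:methods}. We will use twice that
\begin{equation}\label{clear}
\begin{minipage}{0.82\textwidth}
a book with $j$ orders is emptied, one order at a time, by a suitable sequence
of $j$ market orders, and this sequence has probability at least $p^j$.
\end{minipage}
\end{equation}

\subsection{Balance up to a stopping time}\label{S:balance}

For a stopping time $T$ with $\E[T]<\infty$, we define a measure $\rho_T$ on
$\Si$, of total mass $\E[T]$, and two functions on $\ov I$ by
\begin{equation}\label{occ}
\rho_T:=\sum_{k\geq0}\P[k<T,\ X_k\in\,\cdot\,],\qquad
g_-(x):=\rho_T(M_-\leq x),\qquad g_+(x):=\rho_T(M_+\geq x).
\end{equation}

\begin{lemma}[Balance equations]\label{L:balance}
The functions in (\ref{occ}) form a pair $g$ with $g_-(I_+)=g_+(I_-)=\E[T]$.
For all measurable $J\subset I$,
\begin{equation}\label{balance}
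A_g(J)=\E\big[X^+_T(J)\big],\qquad B_g(J)=\E\big[X^-_T(J)\big],\qquad
\la_+(I_-)g_-(I_-)=\E[L_T].
\end{equation}
\end{lemma}

\begin{proof}
The functions $g_\pm$ are monotone and have the stated boundary values. For
fixed $x\in I$, almost surely no order is ever placed at $x$, so
$\rho_T(M_\pm=x)=0$. As moreover $M_-<I_+$ and $M_+>I_-$, both functions are
continuous on $\ov I$.

A sell order is added at $x\in I$ when a seller arrives with price $x>M_-$. The
lowest sell order is removed when a buyer arrives with price at least $M_+$.
Thus
\[
\E\big[X^+_{k+1}(J)-X^+_k(J)\,\big|\,\Fi_k\big]
=\int_J1_{\{M_-(X_k)<x\}}\,\di\la_+(x)-(1_J\la_-)\big(M_+(X_k)\big).
\]
We multiply by $1_{\{k<T\}}$, take expectations, and sum over $k$, which is
allowed since the increments are bounded and $\E[T]<\infty$. On $I$, the image
of $\rho_T$ under $M_+$ is $-\di g_+$, so the result is
\[
\E\big[X^+_T(J)\big]=\int_Jg_-\,\di\la_++\int_J\la_-\,\di g_+=A_g(J).
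\]
The same count for buy orders gives
$\E[X^-_T(J)]=\int_Jg_+\,(-\di\la_-)-\int_J\la_+\,\di g_-=B_g(J)$. The last
formula follows by summing
$\E[L_{k+1}-L_k\,|\,\Fi_k]=\la_+(I_-)1_{\{M_-(X_k)=I_-\}}$ in the same way.
\end{proof}

\subsection{Positive recurrence}\label{S:posrec}

\begin{lemma}[Lower bound]\label{L:lower}
For every stopping time $T$ with $\E[T]<\infty$,
\[
\E\big[L_T+(D_T\vee0)\big]\geq\la_+(I_-)f_-(I_-)\,\E[T].
\]
\end{lemma}

\begin{proof}
For all $\Xc\in\Si$ and $x\in I$, we have $\Xc((I_-,x])\leq D(\Xc)\vee0$.
Indeed, if there are no sell orders in $(I_-,x]$, then $\Xc((I_-,x])\leq0$.
Otherwise there are no buy orders to the right of $x$, and
$\Xc((I_-,x])\leq\Xc(I)$. By Lemma~\ref{L:balance}, we can therefore apply
Lemma~\ref{L:comp} with $t=\E[T]$ and $c=\E[D_T\vee0]$.
\end{proof}

\begin{lemma}[Upper bound]\label{L:upper}
Assume that $\la_+(I_+)\leq\la_-(I_-)$. Let $m,n\geq0$ be integers and put
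$T:=\tau\wedge n$. Then
\[
\E\big[L_T+(D_T\vee0)\big]\leq p^{-(m+1)}+\rho_T(D=m).
\]
\end{lemma}

\begin{proof}
Put $Z_k:=L_k+(D_k\vee m)$ and consider the increment $Z_{k+1}-Z_k$. Every
seller raises exactly one of $L$ and $D$ by one. Every buyer whose order is not
lost lowers $D$ by one.
\begin{itemize}
\item If $D_k>m$, then the book contains a sell order, so a buy order cannot
  be lost. The increment is $+1$ for a seller and $-1$ for a buyer, and its
  conditional mean is $\la_+(I_+)-\la_-(I_-)\leq0$.
\item If $D_k=m$, then the increment is at most $1$.
\item If $D_k<m$, then the increment is $1$ if a sell order is lost and $0$
  otherwise. In the former case the book contains no buy orders, so
  $\|X_k\|=D_k<m$.
\end{itemize}
Since $Z_0=m$, summing over $k<T$ gives
\begin{equation}\label{Zbd}
\E\big[L_T+(D_T\vee0)\big]\leq\E[Z_T]
\leq m+\rho_T(D=m)+\sum_{j=0}^{m-1}\rho_T\big(\|\Xc\|=j\big).
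\end{equation}
For $j\geq1$, (\ref{clear}) shows that
$p^j\,\P[k<\tau,\ \|X_k\|=j]\leq\P[\tau=k+j]$. Summing over $k$, we get
$\rho_T(\|\Xc\|=j)\leq p^{-j}$. This also holds for $j=0$, by the definition of
$\tau$. Finally, $m+\sum_{j<m}p^{-j}\leq2p^{-m}\leq p^{-(m+1)}$ because
$p\leq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:posrec}, the criterion]
Suppose that $\E[\tau]<\infty$, and take $T=\tau$ in Lemma~\ref{L:balance}.
Since $X_\tau=0$, we have $A_g=B_g=0$, so $f=g/\E[\tau]$ by
Proposition~\ref{P:Luck}. The term $k=0$ in (\ref{occ}) shows that
$f_-(I_-)\wedge f_+(I_+)\geq1/\E[\tau]>0$.

Conversely, suppose that $f_-(I_-)\wedge f_+(I_+)>0$, and define $\eps>0$ and
$N$ as in (\ref{bound}). Reflecting the price axis and interchanging buyers and
sellers replaces $\la_\pm(x)$ by $\la_\mp(-x)$ and $f_\pm(x)$ by $f_\mp(-x)$.
This preserves $p$, $\eps$, and the law of $\tau$, so we may assume that
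$\la_+(I_+)\leq\la_-(I_-)$. Let $T:=\tau\wedge n$. As $\rho_T$ has total mass
$\E[T]$, there is an $m\in\{0,\ldots,N-1\}$ with $\rho_T(D=m)\leq\E[T]/N$.
Lemmas~\ref{L:lower} and~\ref{L:upper} now give
\[
\frac2N\,\E[T]\leq\eps\,\E[T]\leq p^{-N}+\frac1N\,\E[T].
\]
Hence $\E[\tau\wedge n]\leq Np^{-N}$ for all $n$. Letting $n\to\infty$ proves
(\ref{bound}).
\end{proof}

\subsection{Ergodicity}\label{S:ergod}

Let $(Y_k)_{k\geq0}$ be a second solution of (\ref{rules}), driven by the same
traders as $(X_k)_{k\geq0}$. Its initial state $Y_0$ is an arbitrary
$\Si$-valued random variable, independent of the traders. We add $Y_0$ to the
$\sig$-fields $\Fi_k$.

\begin{lemma}[Nonexpansion]\label{L:contr}
The distance $\|X_k-Y_k\|$ is nonincreasing in $k$.
\end{lemma}

\begin{proof}
A seller with price $u$ changes two books $\Xc,\Yc$ into $\Xc+\de_x$ and
$\Yc+\de_y$, where $x=u\vee M_-(\Xc)$ and $y=u\vee M_-(\Yc)$. If $x=y$, their
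difference is unchanged. If, say, $x>y$, then $x=M_-(\Xc)>M_-(\Yc)$, so
$\Xc(\{x\})<0\leq\Yc(\{x\})$. Adding $\de_x$ to $\Xc$ then lowers the distance
by one, and adding $\de_y$ to $\Yc$ raises it by at most one. The argument for
a buyer is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:posrec}, convergence]
Assume that $\E[\tau]<\infty$, and let $P$ be the transition kernel of the
chain. Since $\{k<\tau\}\in\Fi_k$ and $X_\tau=X_0$,
\[
\rho_\tau P=\E\Big[\sum_{k=1}^{\tau}1_{\{X_k\in\,\cdot\,\}}\Big]=\rho_\tau,
\]
so $\nu:=\rho_\tau/\E[\tau]$ is an invariant law on $\Si$.

Let $C$ be the event that $X_k=Y_k$ for some $k$, and hence for all later $k$.
Whenever $X_k=0$, Lemma~\ref{L:contr} gives $\|Y_k\|\leq\|Y_0\|$. Market orders
leave an empty book empty, so (\ref{clear}) implies that
\[
\P[C\,|\,\Fi_k]\geq p^{\|Y_0\|}>0\quad\mbox{on the event }\{X_k=0\}.
\]
Almost surely, $X_k=0$ for infinitely many $k$, while $\P[C\,|\,\Fi_k]\to1_C$
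by L\'evy's zero-one law. Therefore $\P[C]=1$, and
\[
\big\|\P[Y_k\in\,\cdot\,]-\P[X_k\in\,\cdot\,]\big\|\leq2\,\P[X_k\neq Y_k]
\underset{k\to\infty}{\longrightarrow}0.
\]
We apply this once to the given initial law and once to $\nu$. The triangle
inequality then yields (\ref{tonu}).
\end{proof}

\end{document}
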